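\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\D}{\mathbf D}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\CB}{\partial^{\circ}\Omega}
\newcommand{\WM}{W^{m,p}(\Omega)}
\newcommand{\Tr}{\operatorname{Tr}_l}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[1]{\langle #1\rangle}

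\title{Linear extension operators for the boundary values\\ of Sobolev functions on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Om$ be an arbitrary domain in $\R^n$, let $n<p\le\infty$, and let $1\le l\le m$. We study the boundary values of the derivatives of order less than $l$ of functions from $\WM$. If $m\le 2l$, we prove that these data admit a \emph{linear extension operator} whose norm is bounded independently of $\Om$, and we characterize them by a \emph{Finiteness Principle}. In particular, this applies to the boundary values of $W^{2,p}$-functions and of $C^2$-functions.

The threshold for linear extension is exact in dimensions $n\ge3$: whenever $m>2l$, some bounded domain has no bounded linear extension operator. Thus, for $3\le n<p<\infty$, the subspace $\WM\cap W^{l,p}_0(\Om)$ is complemented in $\WM$ for every domain $\Om$ if and only if $m\le 2l$.
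\end{abstract}

\section{Introduction.}

\subsection{The trace problem for the space $\WM$.}

Let $n\ge 2$, and let $\Om\subsetneq\R^n$ be a domain. We assume nothing about its boundary. The Sobolev space $\WM$ is normed by
$$
\|F\|_{\WM}=\|\D F\|_{L^p(\Om)},\qquad\text{where}\quad \D F=\max_{|\alpha|\le m}|D^\alpha F|.
$$
Fix an integer $1\le l\le m$. The boundary values of $D^\alpha F$, $|\alpha|<l$, are the \emph{Dirichlet data of order $l$} of $F$. For $l=1$ they are the boundary values of $F$ itself.

\begin{problem}\label{PR}
1. Which boundary data are the Dirichlet data of a function $F\in\WM$?

2. Can $F$ be chosen to depend linearly and boundedly on its data?
\end{problem}

For smooth domains and $1<p<\infty$ the data form a product of Besov spaces, and the second answer is affirmative. See \cite{Ga,JW} for this theory and its versions for Ahlfors regular sets. For $m=p=1$ the second answer is negative even in a half-plane \cite{Pe}.

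For arbitrary domains, the closest results are due to Shvartsman. In \cite{S10} he described the boundary values for $m=1$ and $p>n$. In \cite{S24}, our starting point, he answered the first question for $m=2$, $l=1$, $p=\infty$: it suffices to test the data on sets of $3\cdot2^{n-1}$ boundary elements. His extension is obtained from a nonlinear Lipschitz selection.

If $\partial\Om$ is finite, Problem \ref{PR} becomes Whitney's extension problem. There the Finiteness Principle for $C^m$ is due to Fefferman \cite{F05}. Linear extension operators were constructed by Brudnyi and Shvartsman \cite{BS} and Fefferman \cite{F09} for $p=\infty$, and by Israel \cite{I} and Fefferman, Israel and Luli \cite{FIL14} for $n<p<\infty$. Recently Yang, Yuan and Zhao \cite{YYZ} settled the case $m=n=2$, $1<p<2$. All these theorems concern functions defined on the whole of $\R^n$. They do not apply to a general domain, whose Sobolev functions need not extend across the boundary.

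We answer both questions for every domain when $p>n$ and $m\le 2l$. For $n\ge3$ we show that this is exactly the range of $m$ in which the second answer is always affirmative.

\subsection{Contact elements and Dirichlet data.}

Let $n<p\le\infty$. We identify $F\in\WM$ with its $C^{m-1}$ representative. By Morrey's inequality, its derivatives of order less than $m$ are uniformly continuous on each ball contained in $\Om$.

\begin{definition}
A \emph{contact element} is a pair $\omega=(B,z)$, where $B\subset\Om$ is an open ball and $z\in\partial B\cap\partial\Om$. We denote the set of contact elements by $\CB$ and put
$$
\Tr F(\omega)=\Big(\lim_{B\ni x\to z}D^\alpha F(x)\Big)_{|\alpha|<l}.
$$
A \emph{datum} is any family $f=(f_\alpha)_{|\alpha|<l}$ of real functions on $\CB$. The trace space $\Tr[\WM]$ carries the quotient norm $\|f\|=\inf\{\|F\|_{\WM}:\Tr F=f\}$.
\end{definition}

\begin{remark}
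This agrees with the usual notions. For $p<\infty$ the kernel of $\Tr$ is $\WM\cap W_0^{l,p}(\Om)$, where $W_0^{l,p}(\Om)$ is the closure of $C_c^\infty(\Om)$ in $W^{l,p}(\Om)$. See Lemma \ref{KER}.

For $p=\infty$ the functions $D^\alpha F$, $|\alpha|<m$, are Lipschitz in the geodesic metric of $\Om$. They therefore extend to the \emph{split boundary} of \cite{S24}, which consists of the points added by completion in that metric. Each contact element defines such a point. These points are dense in the split boundary, since every $x\in\Om$ is within geodesic distance $\dist(x,\partial\Om)$ of one of them. Hence the two traces determine each other.
\end{remark}

\subsection{Linear extension and the Finiteness Principle.}

\begin{theorem}\label{LIN}
Let $n<p\le\infty$ and $1\le l\le m\le 2l$. For every domain $\Om\subsetneq\R^n$ there is a linear operator $T:\Tr[\WM]\to\WM$ such that
$$
\Tr Tf=f\qquad\text{and}\qquad \|Tf\|_{\WM}\le\gamma\,\|f\|.
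$$
Here $\gamma$ depends only on $m,n,p$. If $p=\infty$, then $Tf\in C^\infty(\Om)$.
\end{theorem}

By the last assertion, the theorem also covers the space of $C^m$-functions with bounded derivatives. The range $l\le m\le 2l$ is the one between weak and strong solutions of the Dirichlet problem of order $2l$. Beyond it, linear extension fails.

\begin{theorem}\label{NEG}
Let $3\le n<p\le\infty$, $l\ge1$ and $m>2l$. There is a bounded domain $\Om\subset\R^n$ for which $\Tr:\WM\to\Tr[\WM]$ has no bounded linear right inverse.
\end{theorem}

A quotient map has a bounded linear right inverse exactly when its kernel is complemented. This gives the following statement, which involves no definition of the trace.

\begin{corollary}
Let $3\le n<p<\infty$ and $1\le l\le m$. The subspace $\WM\cap W_0^{l,p}(\Om)$ is complemented in $\WM$ for every domain $\Om\subset\R^n$ if and only if $m\le 2l$.
\end{corollary}

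The next theorem answers the first question of Problem \ref{PR}.

\begin{theorem}\label{FP}
Let $n<p\le\infty$ and $1\le l\le m\le 2l$. There are constants $N=N(m,n)$ and $\gamma=\gamma(m,n,p)$ with the following property. Let $\Om\subsetneq\R^n$ be a domain, let $f$ be a datum, and let $g\in L^p(\Om)$. Suppose that for each $E\subset\CB$ with $\#E\le N$ there is $F_E\in\WM$ such that
$$
\Tr F_E=f\ \text{ on }E\qquad\text{and}\qquad \D F_E\le g\ \text{ a.e. in }\Om.
$$
Then $f\in\Tr[\WM]$ and $\|f\|\le\gamma\|g\|_{L^p(\Om)}$.
\end{theorem}

The condition is also necessary: take $F_E=F$ and $g=\D F$. For $p=\infty$ the majorant may be taken constant, and we obtain a Finiteness Principle of the usual kind. For $p<\infty$ the majorant couples the test sets. This should be compared with \cite[Theorem 1.5]{YYZ}, which rules out a weighted $\ell^p$-sum formula in terms of their separate trace norms.

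The proof also treats all orders under a mild geometric assumption. Let $\sigma$ be the normalized measure on the unit sphere.

\begin{theorem}\label{CONE}
Suppose that for some $\eta,r_*\in(0,1]$ we have
\begin{equation}\label{WC}
\sigma\{\theta:[x,x+r_*\theta]\subset\Om\}\ge\eta\qquad\text{for all }x\in\Om.
\end{equation}
Then Theorems \ref{LIN} and \ref{FP} hold for $\Om$ and all $1\le l\le m$, with $\gamma$ depending also on $\eta$ and $r_*$.
\end{theorem}

Condition \eqref{WC} is a form of the weak cone condition \cite{AF}. Complements of finite sets satisfy it with $\eta=r_*=1$. For them we recover the known existence theorems of \cite{F05,FIL14}.

The positive results are proved in three steps. In Section 3 we attach a \emph{visibility radius} $R(x)$ to each $x\in\Om$. Below this scale, Taylor polynomials obey the same estimates as in $\R^n$. At this scale, if $m\le 2l$, they are essentially determined by the data. The latter fact rests on Hermite interpolation along chords, an idea from the work of Cianchi and Maz'ya \cite{CM}. They found the same threshold for Sobolev inequalities in arbitrary domains.

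In Section 4 we solve the extension problem under a pointwise bound $\D F\le w$, where $w^q$ is an $A_1$ weight. Such weights were used for Whitney jets in \cite{S17}. Our argument adapts Fefferman's induction on sets of multi-indices \cite{F05,FIL16}, and uses the ideal-theoretic viewpoint of \cite{CFIK}.

In Section 5 a convexity argument removes the dependence of the operator on $w$. It is in the spirit of Rubio de Francia \cite{RF} and Pisier \cite{Pi}.

Theorem \ref{NEG} is proved in Section 6.

We do not settle the case $n=2$, $m>2l$ for arbitrary domains, nor the range $p\le n$. Our number $N$ is not claimed to be optimal, and for $p<\infty$ the operator $T$ is not explicit.

\section{Notation and preliminaries.}

\subsection{Weights and Taylor polynomials.}

In Sections 2--5 the constants $C,c>0$ depend only on $m,n,p$, and also on $\eta,r_*$ in the setting of Theorem \ref{CONE}. Further dependence is shown by a subscript. We write $\delta(x)=\dist(x,\partial\Om)$. The space of polynomials of degree less than $m$ is $\Pc$, and $J_xF\in\Pc$ is the Taylor polynomial of $F$ at $x$. The uncentered maximal operator is $\Mc$. Functions on $\Om$ are extended by zero before it is applied.

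Fix $q\in(n,p)$ and put $\kappa=1-n/q$. A positive function $w\in L^q_{\rm loc}(\R^n)$ is an \emph{admissible weight} if $\Mc(w^q)\le C_0w^q$ a.e. We choose $C_0=C_0(n,p)\ge1$ so that the following holds.
\begin{equation}\label{MAJ}
\text{For each nonzero }g\in L^p\text{ there is an admissible }w\ge|g|\text{ with }\|w\|_p\le C\|g\|_p .
\end{equation}
For $p=\infty$ take a constant. For $p<\infty$ take $w=(\Mc|g|^s)^{1/s}$ with $q<s<p$, and use the maximal theorem together with the Coifman--Rochberg inequality \cite{CR}: $\Mc((\Mc h)^a)\le C(n,a)(\Mc h)^a$ for $0<a<1$.

\emph{Until the end of Section 4 we fix an admissible weight $w$.} Put $\|F\|_w=\|\D F/w\|_{L^\infty(\Om)}$ and
$$
\mu(x,r)=r\Big(\frac1{|B(x,r)|}\int_{B(x,r)}w^q\Big)^{1/q},\qquad
|P|_{x,r}=\max_{|\alpha|<m}\frac{|D^\alpha P(x)|}{r^{m-1-|\alpha|}\,\mu(x,r)}\quad(P\in\Pc).
$$
For almost every $y$ we have
\begin{equation}\label{A1}
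\Mc w(y)\le Cw(y)\qquad\text{and}\qquad \mu(x,r)\le Cr\,w(y)\ \text{ whenever }y\in B(x,r).
\end{equation}
In particular, $w^q\,dx$ is a doubling measure. Hence $|\cdot|_{x,r}$ and $|\cdot|_{y,s}$ are equivalent when $r$ and $s$ are comparable and $|x-y|\le Cr$. We use this without comment. Also, $r^{-\kappa}\mu(x,r)$ increases with $r$, so that
\begin{equation}\label{SC}
|P|_{x,r}\le(s/r)^\kappa|P|_{x,s}\qquad(0<s\le r).
\end{equation}

Let $\|F\|_w\le1$. Then $F\in W^{m,q}(B)$ for every ball $B\subset\Om$, and so $\Tr F$ is defined. Morrey's inequality and Taylor's formula give, for $r\le\delta(x)$, $y\in B(x,r)$ and $|\alpha|<m$,
\begin{equation}\label{MOR}
|D^\alpha F(x)-D^\alpha F(y)|\le C\mu(x,r),\qquad |J_xF-J_yF|_{x,r}\le C.
\end{equation}
By the Arzel\`a--Ascoli theorem, the set $\{F:\|F\|_w\le1\}$ is compact in $C^{m-1}_{\rm loc}(\Om)$. By \eqref{MOR}, each map $F\mapsto\Tr F(\omega)$ is continuous on this set.

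Mollifying $F$, we obtain for \emph{every} segment $[y,z]\subset\Om\cap B(x,5r)$ and $|\alpha|<m$
\begin{equation}\label{SEG}
|D^\alpha F(y)-D^\alpha F(z)|\le C\int_{[y,z]}\Mc w,\qquad
|J_yF-J_zF|_{x,r}\le\frac{C}{\mu(x,r)}\int_{[y,z]}\Mc w .
\end{equation}
Finally, polar coordinates, \eqref{A1} and H\"older's inequality yield
\begin{equation}\label{RAY}
\int\!\!\int_0^r\Mc w(y+t\theta)\,dt\,d\sigma(\theta)\le C\int_{B(y,r)}\frac{w(z)\,dz}{|y-z|^{n-1}}\le C\mu(y,r).
\end{equation}

\subsection{The kernel of the trace operator.}

\begin{lemma}\label{KER}
Let $n<p<\infty$ and $F\in\WM$. Then $\Tr F=0$ if and only if $F\in W_0^{l,p}(\Om)$.
\end{lemma}

\begin{proof}
The map $F\mapsto\Tr F(\omega)$ is continuous on $W^{l,p}(\Om)$ and vanishes on $C_c^\infty(\Om)$. This proves sufficiency.

Let $\Tr F=0$. Apply Morrey's inequality in $B(x,\delta(x))$, and Taylor's formula at a point where this ball touches $\partial\Om$. We get
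$$
|D^\alpha F(x)|\le C\delta(x)^{l-|\alpha|}\big(\Mc|\nabla^lF|^q(x)\big)^{1/q},\qquad|\alpha|<l.
$$
Thus $\delta^{|\alpha|-l}D^\alpha F\in L^p(\Om)$. Take smooth functions $\chi_\ve$ which vanish where $\delta<\ve$, equal $1$ where $\delta>3\ve$, and satisfy $|D^\beta\chi_\ve|\le C\ve^{-|\beta|}$ for $|\beta|\le l$. The Leibniz rule and dominated convergence give $\chi_\ve F\to F$ in $W^{l,p}(\Om)$. Each $\chi_\ve F$ lies in $W_0^{l,p}(\Om)$, as one sees by cutting off at infinity and mollifying.
\end{proof}

\subsection{Seminorms defined by finite sets of contact elements.}

Put $N_k=(1+\dim\Pc)^k$, $K=2^{1+\dim\Pc}$ and $N=N_{K+2}$. For a datum $f$, let
$$
\|f\|_Z=\sup_{\#E\le N}\ \inf\{\|F\|_w:\ \Tr F=f\text{ on }E\},
$$
where $E$ runs over subsets of $\CB$. Let $Z$ be the space of data with $\|f\|_Z<\infty$. For $x\in\Om$ and $0\le k\le K+2$ we define a seminorm on $Z\times\Pc$ by
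$$
\|f,P\|_{x,k}=\sup_{\#E\le N_k}\ \inf\{\|F\|_w:\ \Tr F=f\text{ on }E,\ J_xF=P\}.
$$
It increases with $k$. It is finite, because the Taylor polynomial at $x$ can be corrected by a function supported near $x$. All these infima are attained, by compactness. We abbreviate $\|P\|_{x,k}=\|0,P\|_{x,k}$.

\begin{lemma}\label{MIN}
Let $X$ be a vector space and let $\nu$ be a seminorm on $X\times\Pc$. There is a linear map $\Lambda:X\to\Pc$ such that $\nu(\xi,\Lambda\xi)\le(1+\dim\Pc)\inf_P\nu(\xi,P)$ for all $\xi\in X$.
\end{lemma}

\begin{proof}
Choose an Auerbach basis $(P_i)$ of $\Pc$ modulo the null space of $\nu(0,\cdot)$. By the Hahn--Banach theorem, its coordinate functionals extend to functionals $\lambda_i$ on $X\times\Pc$ with $|\lambda_i|\le\nu$. Put $\Lambda\xi=-\sum\lambda_i(\xi,0)P_i$. For any $P$, the pair $(\xi,\Lambda\xi)$ differs from $(\xi,P)-\sum\lambda_i(\xi,P)(0,P_i)$ by a null vector.
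\end{proof}

\section{The visibility radius.}

\subsection{Taylor estimates below the visibility radius.}

For $x,y\in\Om$ let $d(x,y)$ be the infimum of the \emph{diameters} of paths joining $x$ to $y$ in $\Om$. This is a metric, and $d(x,y)\ge|x-y|$. Its balls $U(x,r)=\{y:d(x,y)<r\}$ are open and connected.

Fix $\phi\in C_c^\infty(B(0,1/3))$ with $0\le\phi\le1$ and $\phi=1$ on $B(0,1/4)$. Let $\phi_{x,r}(y)=\phi((y-x)/r)$ on the component of $\Om\cap B(x,r/2)$ containing $x$, and let $\phi_{x,r}=0$ elsewhere in $\Om$. This function is smooth in $\Om$, its support in $\Om$ lies in $U(x,r)$, and it equals $1$ on $U(x,r/4)$. Moreover, $|D^\alpha\phi_{x,r}|\le Cr^{-|\alpha|}$ for $|\alpha|\le m$.

Let $\eta=1/4$, except in the setting of Theorem \ref{CONE}, where $\eta$ is taken from \eqref{WC}.

\begin{definition}
For $x\in\Om$ put
$$
\rho(x)=\sup\big\{r\in(0,1]:\ \sigma\{\theta:[x,x+r\theta]\subset\Om\}\ge\eta\big\},\qquad
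R(x)=\tfrac12\inf_{y\in\Om}\{\rho(y)+d(x,y)\}.
$$
We call $R(x)$ the \emph{visibility radius} at $x$.
\end{definition}

We have $\min(1,\delta)\le2R\le\rho\le1$, and $R$ is $\frac12$-Lipschitz with respect to $d$. Furthermore,
\begin{equation}\label{VOL}
\rho\ge r\ \text{ on }U(x,r)\qquad\text{and}\qquad |U(x,r)|\ge cr^n\qquad\text{if }r\le R(x).
\end{equation}

\begin{lemma}\label{TAY}
Let $H\subset\Om\cap B(x,4r)$ be a connected set which contains $x$ and on which $\rho\ge r$. If $\|F\|_w\le1$, then
$$
|J_xF-J_yF|_{x,r}\le C\quad\text{for all }y\in H,\qquad\text{and}\qquad |J_xF|_{x,r}\le Cr^{-m}.
$$
In particular, this applies to $H=U(x,r)$ when $r\le R(x)$.
\end{lemma}

\begin{proof}
Let $y\in H$. By \eqref{RAY} and Chebyshev's inequality, there is a set of directions $\theta$ of measure at least $\eta/2$ for which the segment $[y,y+r\theta/2]$ lies in $\Om$ and the integral of $\Mc w$ over it is at most $C\mu(x,r)$. Let $V_y\subset B(x,5r)$ be the union of these segments. Then $|V_y|\ge cr^n$, and by \eqref{SEG}
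$$
|J_yF-J_zF|_{x,r}\le C_1\qquad\text{for }z\in V_y .
$$
Consequently $V_y\cap V_{y'}=\emptyset$ whenever $|J_yF-J_{y'}F|_{x,r}>2C_1$.

The function $y\mapsto|J_xF-J_yF|_{x,r}$ is continuous on the connected set $H$. If it reaches the value $3C_1j$, then it takes each of the values $0,3C_1,\dots,3C_1j$. This produces $j+1$ disjoint sets $V_y$ in $B(x,5r)$. Hence $j\le C$, which proves the first inequality.

By Chebyshev's inequality, $V_x$ contains a point $z$ with $\D F(z)\le w(z)\le C\mu(x,r)/r$. Since $r\le1$, we get $|J_zF|_{x,r}\le Cr^{-m}$, and the second inequality follows.
\end{proof}

\subsection{Transport and multiplication of polynomials.}

\begin{lemma}\label{TRN}
{\rm(i)} For each $x\in\Om$ there is a linear map $Z\ni f\mapsto P_x\in\Pc$ with $\|f,P_x\|_{x,K+1}\le C\|f\|_Z$.

{\rm(ii)} Suppose that $|J_xF-J_yF|_{x,r}\le C\|F\|_w$ for all $F$. (This holds if $d(x,y)<r\le R(x)$.) Then for each $k\le K+1$ there is a linear map $(f,P)\mapsto P'$ from $Z\times\Pc$ to $\Pc$ such that
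$$
\|f,P'\|_{y,k}+|P'-P|_{x,r}\le C\|f,P\|_{x,k+1}.
$$
\end{lemma}

We say that $P'$ is obtained by \emph{transporting} $P$ from $x$ to $y$ at scale $r$.

\begin{proof}
(ii) Let $\lambda=\|f,P\|_{x,k+1}$. For $\#E\le N_k$ consider the compact convex set
$$
\{J_yF:\ \|F\|_w\le\lambda,\ \Tr F=f\text{ on }E,\ J_xF=P\}\subset\Pc .
$$
Any $1+\dim\Pc$ of these sets intersect, because the union of the corresponding sets $E$ has at most $N_{k+1}$ elements. By Helly's theorem all of them have a common point $P'$. It satisfies $\|f,P'\|_{y,k}\le\lambda$ and $|P'-P|_{x,r}\le C\lambda$. Lemma \ref{MIN} makes the choice linear.

(i) Argue in the same way with $y=x$, $k=K+1$ and $\lambda=\|f\|_Z$, omitting the condition $J_xF=P$.
\end{proof}

\begin{lemma}\label{MUL}
Let $r\le R(x)$, and let $Q\in\Pc$ satisfy $|D^\alpha Q(x)|\le r^{-|\alpha|}$ for all $\alpha$. Then
$$
\|J_x(QP)\|_{x,k}\le C\big(\|P\|_{x,k}+|P|_{x,r}\big)\qquad\text{for all }P\in\Pc .
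$$
\end{lemma}

\begin{proof}
Assume that $\|P\|_{x,k}+|P|_{x,r}\le1$. Given $E$ with $\#E\le N_k$, choose $F$ with $\|F\|_w\le1$, $J_xF=P$ and $\Tr F=0$ on $E$. By Lemma \ref{TAY} and \eqref{A1}, $|D^\alpha F|\le Cr^{m-|\alpha|}w$ a.e.\ on $U(x,r)$ for $|\alpha|\le m$. Since $r\le1$, the function $G=\phi_{x,r}QF$ satisfies $\|G\|_w\le C$. Also, $J_xG=J_x(QP)$, and $\Tr G=0$ on $E$ by the Leibniz rule.
\end{proof}

\subsection{Chords of the domain.}

The next proposition is the only place where we use the assumption $m\le2l$ or condition \eqref{WC}.

\begin{proposition}\label{RIG}
Suppose that $m\le2l$ or that \eqref{WC} holds. Then
$$
|P|_{x,R(x)}\le C\|P\|_{x,2}\qquad\text{for all }x\in\Om,\ P\in\Pc .
$$
\end{proposition}

\begin{proof}
Let $r=R(x)$. If $r\ge1/4$, or if \eqref{WC} holds, then $r\ge c$, and the second inequality of Lemma \ref{TAY} suffices. So let $r<1/4$, $m\le2l$ and $\eta=1/4$.

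\emph{Step 1: A point of poor visibility.} By the definition of $R$, there is a path $\Gamma:[0,1]\to\Om$ of diameter less than $3r$ from $x$ to a point where $\rho<3r$. Let $t_*=\inf\{t:\rho(\Gamma(t))<3r\}$. If $t_*>0$, Lemma \ref{TAY} applies to $\Gamma([0,t_*))$, and its estimate extends to $\Gamma(t_*)$ by continuity. There are points $y$ with $\rho(y)<3r$ arbitrarily close to $\Gamma(t_*)$. By \eqref{MOR} and \eqref{SC}, one of them satisfies $|x-y|<3r$ and $|J_xF-J_yF|_{x,r}\le C\|F\|_w$ for all $F$.

By Lemma \ref{TRN}(ii), it remains to show that $|P|_{y,r}\le C$ whenever $\|P\|_{y,1}\le1$.

\emph{Step 2: Short chords.} Since $\rho(y)<3r<1$, the directions $\theta$ with $[y,y+3r\theta]\subset\Om$ have measure less than $1/4$. Hence, for a set of directions of measure greater than $1/2$, both segments $[y,y\pm3r\theta]$ meet $\partial\Om$. By \eqref{RAY}, on a subset $\Theta$ of measure at least $1/4$ we also have
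$$
\int_{-3r}^{3r}\Mc w(y+t\theta)\,dt\le C\mu(y,r).
$$

Fix $\theta\in\Theta$. Let $(a,b)\subset(-3r,3r)$ be the component of $\{t:y+t\theta\in\Om\}$ containing $0$, and let $a_j\downarrow a$, $b_j\uparrow b$. For each $j$ choose two contact elements whose balls are centered at $y+a_j\theta$ and $y+b_j\theta$. Since $N_1\ge2$, there is $F_j$ with $\|F_j\|_w\le1$ and $J_yF_j=P$ whose trace vanishes at these two elements.

Put $g_j(t)=F_j(y+t\theta)$. By \eqref{MOR}, $g_j^{(i)}(a_j)\to0$ and $g_j^{(i)}(b_j)\to0$ for $i<l$. By \eqref{SEG}, the functions $g_j^{(i)}$, $i<m$, are uniformly equicontinuous on $(a,b)$. So a subsequence converges in $C^{m-1}[a,b]$ to a function $g$. This function has zeros of order $l$ at $a$ and at $b$, it satisfies $g^{(i)}(0)=\partial_\theta^iP(y)$ for $i<m$, and the oscillation of $g^{(m-1)}$ is at most $C\mu(y,r)$.

Because $2l\ge m$, Rolle's theorem shows that each of $g,g',\dots,g^{(m-1)}$ vanishes somewhere in $[a,b]$. Successive integration gives
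$$
|\partial_\theta^iP(y)|\le Cr^{m-1-i}\mu(y,r)\qquad(i<m,\ \theta\in\Theta).
$$
The map $\theta\mapsto\partial_\theta^iP(y)$ is a homogeneous polynomial of degree $i$. Since $\sigma(\Theta)\ge1/4$, the Remez inequality bounds its coefficients by $C$ times its supremum over $\Theta$. Thus $|P|_{y,r}\le C$.
\end{proof}

\section{A weighted extension theorem.}

\begin{theorem}\label{WT}
Suppose that $m\le2l$ or that \eqref{WC} holds. There is a linear map $T_w:Z\to C^\infty(\Om)$ such that $\Tr T_wf=f$ and $\|T_wf\|_w\le C\|f\|_Z$.
\end{theorem}

\subsection{Local solutions and their gluing.}

Let $O\subset\Om$ be open. We call $G\in C^\infty(O)$ a \emph{$\lambda$-solution for $f$} if
$$
|\nabla^mG|\le\lambda w\ \text{ a.e. on }O\qquad\text{and}\qquad\|f,J_yG\|_{y,0}\le\lambda\ \text{ for all }y\in O.
$$

\begin{definition}
Let $0<r\le R(x)$ and $0<\ve\le1/10$. The pair $(x,r)$ is \emph{$(k,\ve)$-solvable} if there is a linear map $(f,P)\mapsto G$ from $Z\times\Pc$ to $C^\infty(U(x,\ve r))$ with the following property. If $\|f,P\|_{x,k}\le\ve$, then $G$ is a $1$-solution for $f$, and $|J_yG-P|_{x,r}\le1$ for all $y\in U(x,\ve r)$.
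\end{definition}

Solvability is preserved when $k$ increases or $\ve$ decreases. We note that
\begin{equation}\label{INT}
(x,r)\text{ is }(0,c)\text{-solvable whenever }r\le\min\{R(x),\delta(x)\}.
\end{equation}
Indeed, take $G=P$. If $J_xF=P$, then $F-\phi_{x,r}(F-P)$ equals $P$ on $B(x,r/4)$ and has the same trace as $F$. By \eqref{MOR} and \eqref{A1}, its norm is at most $C\|F\|_w$.

\begin{lemma}\label{GLU}
Let $O\subset\Om$ be open, and let $r:O\to(0,\infty)$ be $1$-Lipschitz with respect to $d$, with $r\le R$. Suppose that $(x,r(x))$ is $(k,\ve)$-solvable for every $x\in O$. Then there is a linear map $(f,(P_x)_{x\in O})\mapsto G\in C^\infty(O)$ with the following property. If
$$
\|f,P_x\|_{x,k}\le1\quad\text{and}\quad|P_x-P_y|_{x,r(x)}\le1\qquad\text{for all }x,y\in O\text{ with }d(x,y)<r(x),
$$
then $G$ is a $C_\ve$-solution for $f$, and $|J_yG-P_y|_{y,r(y)}\le C_\ve$ for all $y\in O$.
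\end{lemma}

\begin{proof}
Let $t(x)=\ve r(x)$. Choose a maximal family of points $x_\nu\in O$ for which the balls $U(x_\nu,t_\nu/10)$ are disjoint, where $t_\nu=t(x_\nu)$. Since $t$ is $\frac1{10}$-Lipschitz, the balls $U(x_\nu,t_\nu/4)$ cover $O$. If $y\in O$ and $U(x_\nu,t_\nu)$ meets $U(y,t(y))$, then $t_\nu$ is comparable to $t(y)$. By \eqref{VOL}, there are at most $C$ such indices $\nu$. Hence the functions $\theta_\nu=\phi_{x_\nu,t_\nu}/\sum_{\nu'}\phi_{x_{\nu'},t_{\nu'}}$ form a locally finite partition of unity on $O$, with $|D^\alpha\theta_\nu(y)|\le C_\ve r(y)^{-|\alpha|}$ for $|\alpha|\le m$.

Let $G_\nu$ be the local solution assigned to $(f,P_{x_\nu})$, and put $G=\sum\theta_\nu G_\nu$. Fix $y\in O$. For each $\nu$ with $y\in U(x_\nu,t_\nu)$ we have $|J_yG_\nu-P_y|_{y,r(y)}\le C_\ve$. Apply the Leibniz rule at $y$ to $G-P_y=\sum\theta_\nu(G_\nu-P_y)$. This gives $|J_yG-P_y|_{y,r(y)}\le C_\ve$. For almost every $y$ it also gives
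$$
|\nabla^mG(y)|\le C_\ve\big(w(y)+\mu(y,r(y))/r(y)\big)\le C_\ve w(y).
$$
Finally, fix one such index $\nu_0$ and write
$$
J_yG=J_yG_{\nu_0}+\sum_\nu J_y(\theta_\nu Q_\nu),\qquad Q_\nu=J_y(G_\nu-G_{\nu_0}).
$$
Here $\|Q_\nu\|_{y,0}+|Q_\nu|_{y,r(y)}\le C_\ve$. Lemma \ref{MUL} now yields $\|f,J_yG\|_{y,0}\le C_\ve$.
\end{proof}

\subsection{Labels.}

A set $\Ac$ of multi-indices of order less than $m$ is \emph{monotone} if $\alpha+\beta\in\Ac$ whenever $\alpha\in\Ac$ and $|\alpha+\beta|<m$. The empty set is allowed. Define $|P|^\Ac_{x,r}$ like $|P|_{x,r}$, with the maximum taken over $\alpha\in\Ac$ only. For monotone $\Ac$ these seminorms obey the same comparison rules as $|\cdot|_{x,r}$, including \eqref{SC}. All of them have the same null space
$$
W_\Ac=\{P\in\Pc:\ D^\alpha P\equiv0\text{ for all }\alpha\in\Ac\}.
$$

\begin{lemma}\label{LAB}
There is a constant $C_*$ with the following property. For each $x\in\Om$, $r\le R(x)$ and $k$, there are a monotone set $\Ac$ and a subspace $L\subset\Pc$ of dimension $\#\Ac$ such that
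\begin{align}
\|P\|_{x,k}+|P|_{x,r}&\le C_*|P|^\Ac_{x,r}&&\text{for }P\in L,\label{LA}\\
|P|_{x,r}&\le C_*\big(\|P\|_{x,k}+|P|^\Ac_{x,r}\big)&&\text{for }P\in\Pc.\label{LB}
\end{align}
\end{lemma}

\begin{proof}
After translating and rescaling, we may write the norm as $|P|=\max|D^\alpha P(0)|$. Let $\Gamma=\{P:\|P\|_{x,k}\le1,\ |P|\le1\}$. By Lemma \ref{MUL}, multiplication by any monomial, followed by $J_0$, maps $\Gamma$ into $C\Gamma$. The nonempty closed symmetric convex subsets of the unit ball with this property form a compact family in the Hausdorff metric.

We claim that for each member $\Gamma$ of this family there are a monotone $\Ac$ and a subspace $L$ of dimension $\#\Ac$ such that
$$
\{P\in L:|P|^\Ac\le1\}\subset C\Gamma\qquad\text{and}\qquad\Gamma\cap\{P\in W_\Ac:|P|=1\}=\emptyset .
$$
By compactness, it suffices to prove this in a neighborhood of a given member $\Gamma_0$, with a constant depending on $\Gamma_0$.

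The span $I$ of $\Gamma_0$ is an ideal in the ring of jets at $0$. Order the monomials by degree, and lexicographically within each degree. Let $\Ac$ consist of the exponents of the lowest monomials of the nonzero elements of $I$. Then $\Ac$ is monotone and $\Pc=I\oplus W_\Ac$. Choose a basis of $I$ inside $\Gamma_0$. If $\Gamma$ is close to $\Gamma_0$, then nearby vectors of $\Gamma$ span a subspace $L$ with the first property. The second property holds for $\Gamma_0$ and is an open condition. This proves the claim.

The first property is \eqref{LA}, and it implies that $\Pc=L\oplus W_\Ac$. The second says that $|P|\le\|P\|_{x,k}$ on $W_\Ac$. Write $P=P_1+P_2$ with $P_1\in L$ and $P_2\in W_\Ac$. Then $|P|\le|P_1|+\|P_1\|_{x,k}+\|P\|_{x,k}$, which gives \eqref{LB}.
\end{proof}

We call a monotone set $\Ac$ a \emph{$k$-label} at $(x,r)$ if \eqref{LA} holds for some $L$ of dimension $\#\Ac$. A $k$-label is also a $k'$-label for $k'\le k$.

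Put $\deg\Ac=\sum_{\alpha\in\Ac}|\alpha|$. For monotone sets we write $\Bc\succ\Ac$ if $\#\Bc>\#\Ac$, or if $\#\Bc=\#\Ac$ and $\deg\Bc<\deg\Ac$. Let $k_\Ac=2+2\,\#\{\Bc:\Bc\succ\Ac\}$. Then $k_\Ac\le K$, and $k_\Bc\le k_\Ac-2$ whenever $\Bc\succ\Ac$.

\subsection{Solvability below the visibility radius.}

\begin{proposition}\label{IND}
For each monotone $\Ac$ there is a constant $\ve_\Ac>0$ with the following property. If $r_0\le R(x_0)$ and $\Ac$ is a $k_\Ac$-label at $(x_0,r_0)$, then $(x_0,r_0)$ is $(k_\Ac,\ve_\Ac)$-solvable.
\end{proposition}

\begin{proof}
By induction we may assume the statement for all $\Bc\succ\Ac$. (For the largest $\Ac$ this assumption is void.) Let $k=k_\Ac-2$. In view of \eqref{INT}, there is a constant $\ve'>0$ such that a pair $(y,t)$ with $t\le R(y)$ is $(k,\ve')$-solvable in each of two cases: if $t\le\delta(y)$, or if the pair has a $k$-label $\Bc\succ\Ac$. We call $(y,t)$ \emph{bad} if it is not $(k,\ve')$-solvable.

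Let $\ve\le1/10$ be a small constant, to be fixed in Steps 1 and 2. The constants $C$ do not depend on it. Put $O=U(x_0,\ve r_0)$, and note that $R\ge r_0/2$ on $O$.

\emph{Step 1: Transport of the label.} Let $y\in O$, and let $\tau_y(f,P)$ be the transport of $P$ from $x_0$ to $y$ at scale $\ve r_0$. By Lemma \ref{TRN} and \eqref{SC},
$$
\|f,\tau_y(f,P)\|_{y,k+1}\le C\|f,P\|_{x_0,k+2},\qquad|\tau_y(f,P)-P|_{x_0,r_0}\le C\ve^\kappa\|f,P\|_{x_0,k+2}.
$$
Let $L$ be the subspace belonging to the label, and put $L_y=\{\tau_y(0,Q):Q\in L\}$. If $\ve$ is small, then $|\tau_y(0,Q)-Q|_{x_0,r_0}\le\frac12|Q|^\Ac_{x_0,r_0}$ on $L$. Therefore $\dim L_y=\#\Ac$ and
\begin{equation}\label{LY}
\|Q\|_{y,k+1}+|Q|_{y,r_0}\le C|Q|^\Ac_{y,r_0}\qquad\text{for }Q\in L_y .
\end{equation}
In particular, $\Pc=L_y\oplus W_\Ac$. Let $P_y$ be the unique polynomial in $(\tau_y(f,P)+L_y)\cap(P+W_\Ac)$. It depends linearly on $(f,P)$. If $\|f,P\|_{x_0,k+2}\le1$, then by \eqref{LY}
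\begin{equation}\label{PY}
\|f,P_y\|_{y,k+1}\le C,\qquad|P_y-P|_{x_0,r_0}\le C,\qquad P_y-P\in W_\Ac .
\end{equation}

\emph{Step 2: An estimate at bad pairs.} Let $y\in O$ and $t\le\ve r_0$, and suppose that $(y,t)$ is bad. We claim that
\begin{equation}\label{BAD}
|Q|_{y,s}\le C\big(\|Q\|_{y,k}+|Q|^\Ac_{y,s}\big)\qquad\text{for all }Q\in\Pc\text{ and }t\le s\le r_0 .
\end{equation}

Lemma \ref{LAB} gives a $k$-label $\Bc$ at $(y,t)$ which satisfies \eqref{LB}. Since the pair is bad, $\Bc\not\succ\Ac$. By \eqref{LY} and \eqref{SC},
\begin{equation}\label{SM}
\|Q\|_{y,k}\le C\ve^\kappa|Q|_{y,t}\qquad\text{on }L_y .
\end{equation}
Hence, for small $\ve$, \eqref{LB} gives $|Q|_{y,t}\le C|Q|^\Bc_{y,t}$ on $L_y$. It follows that $\#\Bc\ge\#\Ac$. Thus $\#\Bc=\#\Ac$ and $\deg\Bc\ge\deg\Ac$.

Let $M_s$ be the square matrix which maps $(s^{|\alpha|}D^\alpha Q(y))_{\alpha\in\Ac}$ to $(s^{|\beta|}D^\beta Q(y))_{\beta\in\Bc}$ for $Q\in L_y$. We have just shown that $\|M_t^{-1}\|\le C$. By \eqref{LY},
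$$
|\det M_t|=(t/r_0)^{\deg\Bc-\deg\Ac}\,|\det M_{r_0}|\le C .
$$
Consequently $\|M_t\|\le C$. So the inequality
\begin{equation}\label{LS}
|Q|_{y,s}\le C|Q|^\Ac_{y,s}\qquad\text{on }L_y
\end{equation}
holds for $s=t$, as well as for $s=r_0$. Let $Q_\alpha\in L_y$ be the basis dual to the functionals $Q\mapsto D^\alpha Q(y)$, $\alpha\in\Ac$. Up to constants, \eqref{LS} says that $s^{|\beta|-|\alpha|}|D^\beta Q_\alpha(y)|\le C$ for all $\alpha,\beta$. These quantities are monotone in $s$. Hence \eqref{LS} holds for all $s\in[t,r_0]$.

Next let $Q\in W_\Ac$. Write $Q=Q_1+Q_2$ with $Q_1\in L_y$ and $Q_2\in W_\Bc$. By \eqref{LS}, \eqref{LB} and \eqref{SM},
$$
|Q_1|_{y,t}\le C|Q_1|^\Ac_{y,t}=C|Q_2|^\Ac_{y,t}\le C|Q_2|_{y,t},\qquad
|Q_2|_{y,t}\le C\|Q\|_{y,k}+C\ve^\kappa|Q_1|_{y,t}.
$$
For small $\ve$, which we now fix, the last term can be absorbed. We obtain
$$
|Q|_{y,s}\le|Q|_{y,t}\le C\|Q\|_{y,k}\qquad\text{on }W_\Ac .
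$$
Finally, split an arbitrary $Q$ along $L_y\oplus W_\Ac$. By \eqref{LY} and \eqref{LS}, its component $Q'\in L_y$ satisfies $\|Q'\|_{y,k}+|Q'|_{y,s}\le C|Q|^\Ac_{y,s}$. The last display, applied to $Q-Q'$, proves \eqref{BAD}.

\emph{Step 3: Gluing.} For $x\in O$ put
$$
r(x)=\tfrac12\min\big\{\ve r_0,\ \inf(t+d(x,y))\big\},
$$
where the infimum is taken over all bad pairs $(y,t)$ with $y\in O$ and $t\le\ve r_0$. Such a pair has $t>\delta(y)$, so that $t+d(x,y)\ge\delta(x)$. Thus $r$ is positive. It is also $1$-Lipschitz, and $(x,r(x))$ is not bad, since otherwise $r(x)\le r(x)/2$.

Let $\|f,P\|_{x_0,k+2}\le1$, and let $x,x'\in O$ satisfy $d(x,x')<r(x)$. We show that
\begin{equation}\label{CMP}
|P_x-P_{x'}|_{x,r(x)}\le C_\ve .
\end{equation}
If $r(x)=\ve r_0/2$, this follows from \eqref{PY}. Otherwise there is a bad pair $(y,t)$ as above with $t+d(x,y)<3r(x)$. Put $s=4r(x)\le r_0/2$, and transport $P_x$ and $P_{x'}$ to $y$ at scale $s$. The difference $Q$ of the two results satisfies
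$$
\|Q\|_{y,k}\le C\qquad\text{and}\qquad|Q-(P_x-P_{x'})|_{y,s}\le C.
$$
Since $P_x-P_{x'}\in W_\Ac$, we have $|Q|^\Ac_{y,s}\le C$. Now \eqref{BAD} gives $|Q|_{y,s}\le C$, and \eqref{CMP} follows.

Lemma \ref{GLU} provides a $C_{\ve,\ve'}$-solution $G$ on $O$ which depends linearly on $(f,P)$. By that lemma, \eqref{SC} and \eqref{PY}, $|J_yG-P|_{x_0,r_0}\le C_{\ve,\ve'}$ on $O$. We take $\ve_\Ac=\min\{\ve,1/C_{\ve,\ve'}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{WT}]
By Lemma \ref{LAB} and Proposition \ref{IND}, every pair $(x,R(x))$ is $(K,c)$-solvable. Let $\|f\|_Z\le1$, and take the polynomials $P_x$ from Lemma \ref{TRN}(i).

Let $d(x,y)<R(x)$, so that $R(y)$ is comparable to $R(x)$. Transport $P_x$ to $y$ at scale $R(x)$. The result $P'$ satisfies $|P'-P_x|_{x,R(x)}\le C$ and $\|P'-P_y\|_{y,K}\le C$. Proposition \ref{RIG}, applied at $y$, now gives $|P_x-P_y|_{x,R(x)}\le C$. So Lemma \ref{GLU} applies with $O=\Om$ and $r=R$. It yields a $C$-solution $G=T_wf$ which is linear in $f$.

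For each $y\in\Om$ and each $\omega=(B,z)\in\CB$ there is $F$ with $\|F\|_w\le C$, $J_yF=J_yG$ and $\Tr F(\omega)=f(\omega)$. For $|\alpha|<m$, the continuity of $D^\alpha F$ gives $|D^\alpha G(y)|\le C\Mc w(y)$. Together with \eqref{A1} and the bound on $\nabla^mG$, this shows that $\|G\|_w\le C$.

Now let $y$ lie on the radius of $B$ ending at $z$. The ball $B(y,\delta(y))\subset B$ touches $\partial\Om$ at $z$. By \eqref{MOR},
$$
|D^\alpha G(y)-f_\alpha(\omega)|\le C\mu(y,\delta(y)),\qquad|\alpha|<l.
$$
The right side tends to $0$ as $y\to z$. Hence $\Tr G=f$.
\end{proof}

\section{Proofs of Theorems \ref{LIN}, \ref{FP} and \ref{CONE}.}

We assume that $m\le2l$ or that \eqref{WC} holds, so the arguments below prove Theorem \ref{CONE} as well.

\begin{proof}[Proof of Theorem \ref{FP}]
If $g=0$, then $f=0$. Otherwise choose $w$ by \eqref{MAJ}. The hypothesis gives $\|f\|_Z\le1$. By Theorem \ref{WT}, $T_wf$ has trace $f$, and $\|T_wf\|_{\WM}\le C\|w\|_p\le C\|g\|_p$.
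\end{proof}

\begin{proof}[Proof of Theorem \ref{LIN}]
For $p=\infty$ take $T=T_w$ with $w=1$. Let $p<\infty$, and write $X=\Tr[\WM]$. Fix unit vectors $f_1,\dots,f_J\in X$, and choose extensions $F_j$ of norm at most $2$. Let $\mathcal C$ be the convex set of linear maps $T:\operatorname{span}\{f_j\}\to\WM$ with $\Tr Tf=f$.

\emph{Step 1: An estimate on average.} Let $a_j>0$ and $\sum a_j=1$. Put $g=(\sum a_j(\D F_j)^p)^{1/p}$. Then $\|g\|_p\le2$. Choose $w\ge g$ by \eqref{MAJ}. The operator $T_w$ is defined on each $f_j$, and its restriction to their span belongs to $\mathcal C$.

If $\|b\|_{\ell^{p'}}\le1$, then $\|\sum b_ja_j^{1/p}F_j\|_w\le1$ by H\"older's inequality. Since $T_w$ is linear,
$$
\Big|\sum_jb_ja_j^{1/p}D^\alpha T_wf_j\Big|\le Cw\qquad\text{a.e., for }|\alpha|\le m .
$$
Taking the supremum over a countable dense set of vectors $b$, we get $\sum a_j|D^\alpha T_wf_j|^p\le Cw^p$ a.e. Integration gives
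\begin{equation}\label{AV}
\sum_ja_j\|T_wf_j\|_{\WM}^p\le C_1 ,
\end{equation}
with $C_1$ independent of $J$.

\emph{Step 2: Separation.} The set
$$
\mathcal U=\{u\in\R^J:\ \text{there is }T\in\mathcal C\text{ with }u_j>\|Tf_j\|^p_{\WM}\text{ for all }j\}
$$
is nonempty, open and convex, and it is preserved by increasing the coordinates. Suppose that $(2C_1,\dots,2C_1)\notin\mathcal U$. By separation, there are $a_j'\ge0$ with $\sum a'_j=1$ such that
$$
\sum_j a_j'\|Tf_j\|^p_{\WM}\ge2C_1\qquad\text{for all }T\in\mathcal C .
$$
This contradicts \eqref{AV} for $a_j=\frac23a_j'+\frac1{3J}$. Hence some $T\in\mathcal C$ satisfies $\|Tf_j\|_{\WM}\le\gamma=(2C_1)^{1/p}$ for all $j$.

\emph{Step 3: Compactness.} For $f\in X$, the set $\{F:\Tr F=f,\ \|F\|_{\WM}\le\gamma\|f\|\}$ is nonempty and weakly compact. By Tychonoff's theorem, the product of these sets is compact. Regard its points as maps $T:X\to\WM$. Each condition $T(f+\lambda f')=Tf+\lambda Tf'$ defines a closed subset. Finitely many such conditions involve finitely many elements of $X$, so by Step 2 they can be met simultaneously. Therefore some $T$ meets all of them.
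\end{proof}

\section{A domain without a linear extension operator.}

In this section $3\le n<p\le\infty$ and $m\ge2l+1$. The constants $C$ depend only on $m,n,p$.

The construction rests on the following observation. On a thin domain $\{t^2<\ve^2h(y)\}$, the function $c(y)(t^2-\ve^2h(y))^l\,t^{m-1-2l}$ has zero Dirichlet data for \emph{every} smooth $c$. For small $\ve$ its $W^{m,p}$-norm is essentially a $W^{1,p}$-norm of $c$. We use this to place a first order extension problem on a graph inside the trace problem.

\subsection{Finite graphs with no good linear extension.}

We regard a finite set $V\subset\Z^M$ as a graph whose edges join nearest neighbors. For $u:V\to\R$, let $\|\nabla u\|_p$ be the $\ell^p$-norm of the differences of $u$ along the edges.

The next lemma combines Sobczyk's badly complemented subspaces \cite{So} with an averaging argument modeled on Lindenstrauss \cite{L}. For trees, in contrast, uniformly bounded linear extension from the leaves is possible \cite{YYZ,JL}.

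\begin{lemma}\label{GR}
For every $A>0$ there are $M$, a finite connected graph $V\subset\Z^M$ with $\#V\ge2$, and a set $S$ with $0\in S\subset V$, for which no linear map $\R^M\ni\xi\mapsto u_\xi\in\R^V$ has all of the following properties:

{\rm(i)} $u_\xi(v)=\ip{\xi,v}$ for $v\in S$;

{\rm(ii)} $u_\xi=0$ if $\xi\perp S$;

{\rm(iii)} $\|\nabla u_\xi\|_p\le A(\#V)^{1/p}\|\xi\|_p$.
\end{lemma}

\begin{proof}
Choose a power $M$ of $4$, $M\ge4$, with $\frac12M^{1/2-1/p}>A$. Let $H$ be the normalized Walsh matrix of order $M$. It is symmetric and orthogonal, has trace $0$, and has the rational entries $\pm M^{-1/2}$. Thus $Y=\ker(H-I)$ is a rational subspace of dimension $M/2$. If $\Pi$ is any projection with kernel $Y^\perp$, then
$$
M/2=\operatorname{trace}(\Pi H)=\sum_i\ip{\Pi He_i,e_i}\le M\,\|\Pi\|_{\ell^p\to\ell^p}\,M^{1/p-1/2}.
$$
So every such projection has norm greater than $A$.

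Choose a basis $v_1,\dots,v_M$ of $\Z^M$ whose first $M/2$ vectors span $Y$. For integers $b\ge a\ge2$ let
$$
V_0=\Big\{\sum z_iv_i:\ z_i\in\Z,\quad0\le z_i<b\ \text{ for }i\le M/2,\quad0\le z_i<a\ \text{ for }i>M/2\Big\}.
$$
Put $S=V_0\cap Y$ and $V=V_0+\{-\varrho,\dots,\varrho\}^M$, where $\varrho=\max\|v_i\|_\infty$. The graph $V$ is connected, and $\#V/\#V_0=1+O(1/a)$.

Suppose that a map $\xi\mapsto u_\xi$ with properties (i)--(iii) exists for all $a,b$. Write $\mathbf E$ for the average over $x\in V_0$, and define
$$
(\Pi_{a,b}\,\xi)_i=\mathbf E\,[u_\xi(x+e_i)-u_\xi(x)].
$$
This operator vanishes on $Y^\perp$. By Jensen's inequality, its norm is at most $A(\#V/\#V_0)^{1/p}$.

Fix $\xi$, and fix $v=v_j$ with $j\le M/2$. Expand $u_\xi(x+v)-u_\xi(x)$ along the translate by $x$ of a fixed shortest lattice path from $0$ to $v$. These paths stay in $V$. A fixed translation changes a proportion $O(1/a)$ of the set $V_0$. So (iii) and H\"older's inequality give
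$$
\mathbf E\,[u_\xi(x+v)-u_\xi(x)]=\ip{\Pi_{a,b}\,\xi,v}+O(a^{-1/p'}),
$$
uniformly in $b$.

On the other hand, $u'=u_\xi-\ip{\xi,\cdot}$ vanishes on $S$. The sum of $u'(x+v)-u'(x)$ over $V_0$ telescopes to $2\,\#V_0/b$ values of $u'$. Each point involved is joined to $S$ by a path in $V$ of length $O_a(1)$, and an edge belongs to $O_a(1)$ of these paths. By H\"older's inequality again,
$$
\mathbf E\,[u_\xi(x+v)-u_\xi(x)]=\ip{\xi,v}+O_a(b^{-1/p'}).
$$
Let $b\to\infty$ and then $a\to\infty$, along subsequences. The limit operator $\Pi$ vanishes on $Y^\perp$, and $\Pi\xi-\xi\in Y^\perp$ for all $\xi$. Hence it is a projection with kernel $Y^\perp$. Its norm is at most $A$, a contradiction.
\end{proof}

\subsection{A thin domain modeled on a graph.}

Fix $V$ and $S$ as in Lemma \ref{GR}. We write the points of $\R^n$ as $(y,t)$ with $y\in\R^{n-1}$. We choose three small parameters $\lambda$, $\tau$, $\ve$, in this order, with $\ve<\tau<\lambda<1$.

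\emph{Step 1: Drawing the graph.} Choose $\lambda$ so that, for all $\xi$, the $\ell^p$-norm over the edges $e$ of the numbers $\max_{v\in e}|\ip{\xi,v}|$ is at most $\lambda^{-1}\|\xi\|_p$.

Call a vertex even or odd according to the sum of its coordinates. Choose distinct numbers $s_v\in[0,\lambda]$. Place $v$ at $y_v=(0,s_v,0,\dots,0)$ if it is even, and at $y_v=(\lambda,s_v,0,\dots,0)$ if it is odd. Here we use $n\ge3$. Each edge $e$ becomes a segment $I_e$ of length between $\lambda$ and $2\lambda$.

Apart from common endpoints, these segments meet in finitely many crossing points, all with $0<y_1<\lambda$. Take $\chi\in C_c^\infty(0,\lambda)$ equal to $1$ near the first coordinates of the crossing points. Number the edges by distinct integers $j(e)$, and put $k_e(y)=3j(e)\chi(y_1)$.

Let $\Sigma_e=\{y:\dist(y,I_e)<3\tau\}$. There is $b_0\ge1$, independent of $\tau$, such that the following holds for small $\tau$ and $e\ne e'$. Each point of $\overline{\Sigma_e}\cap\overline{\Sigma_{e'}}$ either lies within $b_0\tau$ of a common endpoint, where $k_e=k_{e'}=0$, or satisfies $|k_e-k_{e'}|\ge3$. Hence the graphs of the functions $k_e$ over the sets $\Sigma_e$ form a smooth hypersurface $\Sigma$. Distinct points of $\Sigma$ on one vertical line are at least $3$ apart.

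\emph{Step 2: The domain.} Each point of the open set
$$
\mathcal N=\{(y,\ve(k+s)):\ (y,k)\in\Sigma,\ |s|<3/2\}
$$
determines its point $(y,k)\in\Sigma$. So functions on $\Sigma$ may be regarded as functions on $\mathcal N$.

Choose $h\in C_c^\infty(\Sigma)$, independent of $\ve$, with $0\le h\le1$ and $h(y,k_e(y))=1$ whenever $\dist(y,I_e)\le\tau$. On $\mathcal N$ put
$$
\psi=(t-\ve k)^2-\ve^2h .
$$
The set $\{\psi<0\}$ contains the tubes
$$
Z_e=\{(y,t):\ \dist(y,I_e)<\tau,\ |t-\ve k_e(y)|<\ve\},
$$
whose union is connected. Let $\Oc$ be the component of $\{\psi<0\}$ containing them. Its closure is a compact subset of $\mathcal N$, and $\psi=0$ on $\partial\Oc$.

Put $t_i=\ve i/(m+1)$ for $i=1,\dots,m$. We call the points $(y_v,t_i)$ with $v\in S$ the \emph{pins} of $\Oc$. Finally, let
$$
\beta=\lambda^{-1}(\lambda\tau^{n-2}\ve)^{1/p}.
$$

\emph{Step 3: From the graph to the domain.} Fix a smooth function $\zeta:\R\to[0,1]$ which equals $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$. If the edge $e$ joins an even vertex $v$ to an odd vertex $v'$, put
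$$
c_\xi=\ip{\xi,v}+\ip{\xi,v'-v}\,\zeta(y_1/\lambda)
$$
on the graph of $k_e$. For small $\tau$ this defines a smooth function on $\Sigma$, equal to $\ip{\xi,v}$ near each point $(y_v,0)$. On $\Oc$ we set
$$
F_\xi=c_\xi\,\psi^l\,t^{m-1-2l}/(m-1)!\,.
$$
The derivatives of $F_\xi$ of order less than $l$ vanish on $\partial\Oc$.

Locally, $F_\xi$ is a homogeneous polynomial of degree $m-1$ in $(t,\ve)$, whose coefficients are smooth functions of $y$ independent of $\ve$. Also, $t=O(\ve)$ on $\Oc$. Hence every derivative involving fewer than $m-1$ differentiations in $t$ is $O(\ve)\|\xi\|_p$. The remaining derivatives of order at most $m$ are
$$
\partial_t^{m-1}F_\xi=c_\xi,\qquad\nabla_y\partial_t^{m-1}F_\xi=\nabla c_\xi,\qquad\partial_t^mF_\xi=0 .
$$
The part of $\Oc$ belonging to one edge has volume at most $C\lambda\tau^{n-2}\ve$. Moreover, $\|\nabla\ip{\xi,\cdot}\|_p\le(\#V)^{1/p}\|\xi\|_p$. By the choice of $\lambda$, for small $\ve$ we obtain
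\begin{equation}\label{UP}
\|F_\xi\|_{W^{m,p}(\Oc)}\le C\beta\,(\#V)^{1/p}\|\xi\|_p .
\end{equation}

\emph{Step 4: From the domain to the graph.} For $F\in W^{m,p}(\Oc)$ and $v\in V$, let $\Lambda F(v)$ be $(m-1)!$ times the divided difference of $F(y_v,\cdot)$ at $t_1,\dots,t_m$. Then $\Lambda F_\xi(v)=\ip{\xi,v}$. We claim that
\begin{equation}\label{DN}
\|\nabla\Lambda F\|_p\le C\beta^{-1}\|F\|_{W^{m,p}(\Oc)} .
\end{equation}

By the mean value theorem, $\Lambda F(v)$ is the value of $g=\partial_t^{m-1}F$ at a point of $\{y_v\}\times(0,\ve)$. This point lies in $Z_e$ for every edge $e$ at $v$. So it suffices to bound the oscillations of $g$ on the tubes.

Put $\tilde g(y,s)=g(y,\ve k_e(y)+\ve s/\tau)$ on the straight tube $\{\dist(y,I_e)<\tau,\ |s|<\tau\}$. For small $\ve$ we have $|\nabla\tilde g|\le2|\nabla g|$. Cut a portion of this tube of length $\ell\ge\tau$ into about $\ell/\tau$ pieces of size $\tau$. Apply Morrey's inequality on each piece, and then H\"older's inequality. We find that the oscillation of $g$ on the corresponding portion $Z'\subset Z_e$ is at most
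$$
C\ell^{1/p'}\tau^{(1-n)/p}(\tau/\ve)^{1/p}\|\nabla g\|_{L^p(Z')}=C(\ell/\lambda)^{1/p'}\beta^{-1}\|\nabla g\|_{L^p(Z')} .
$$

Divide each tube into two end portions of length $3b_0\tau$ and a middle portion. The middle portions are pairwise disjoint, so their contribution to $\|\nabla\Lambda F\|_p$ is at most $C\beta^{-1}\|\nabla g\|_{L^p(\Oc)}$. The end portions carry the factor $(3b_0\tau/\lambda)^{1/p'}$, and their number does not depend on $\tau$. For small $\tau$ their total contribution obeys the same bound. This proves \eqref{DN}.

\subsection{Proof of Theorem \ref{NEG}.}

For $j=1,2,\dots$ let $\Oc_j$ be the domain constructed from Lemma \ref{GR} with $A=j$. Attach to it a \emph{handle}, namely the open $\ve/(m+2)$-neighborhood of the segment from $(y_0,0)$ to $(y_0-2e_1,0)$. Here $y_0$ is the position of the vertex $0\in S$.

The handle contains no pins. It meets $\overline{\Oc_j}$ only where $|y-y_0|\le5\tau$, and every $F_\xi$ vanishes identically near that set. Taking $\tau$ and $\ve$ small, we may assume that $\Oc_j\subset\{y_1>-1/2\}$, and that $\Oc_j$ and its handle lie in the layer $|t|<4^{-j-1}$. Translate them by $2^{-j}$ in the $t$ direction. The translated layers have disjoint closures.

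Let $\Om$ be the union of the box $(-3,-1)\times(-2,2)^{n-1}$, all the translated sets $\Oc_j$ and all the handles, \emph{with the pins removed}. This is a bounded domain. Every pin is an isolated boundary point, and so it is the point $z$ of a contact element.

Suppose that $T$ is a bounded linear right inverse of $\Tr$. Fix $j$, and extend the translated functions $F_\xi$ from $\Oc_j$ to $\Om$ by zero. They remain smooth and keep their norms. Their traces vanish at all contact elements other than those at the pins of $\Oc_j$. If $\xi\perp S$, then $F_\xi$ also vanishes near these pins, so that $\Tr F_\xi=0$.

Finite sets are removable for Sobolev functions in dimensions $n\ge2$. Hence $T\Tr F_\xi$ restricts to an element of $W^{m,p}(\Oc_j)$, and we may define
$$
u_\xi=\Lambda\,T\Tr F_\xi .
$$
This map is linear in $\xi$ and has property (ii) of Lemma \ref{GR}. The functions $T\Tr F_\xi$ and $F_\xi$ take the same values at the pins. Therefore $u_\xi=\Lambda F_\xi$ on $S$, which is property (i). By \eqref{UP} and \eqref{DN},
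$$
\|\nabla u_\xi\|_p\le C\|T\|\,(\#V)^{1/p}\|\xi\|_p ,
$$
with $C$ independent of $j$. For $j>C\|T\|$ this contradicts Lemma \ref{GR}. The proof of Theorem \ref{NEG} is complete.\qed

\end{document}
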